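\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[shortlabels]{enumitem}
\usepackage{titlesec}
\usepackage{hyperref}
\titleformat{\section}{\large\bfseries}{\thesection}{1em}{}
\titleformat{\subsection}[runin]{\normalsize\bfseries}{\thesubsection}{0.5em}{}[.]
\setlist{nolistsep}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Rl}{\mathbb{R}}
\newcommand{\Cl}{\mathbb{C}}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\PR}{\mathcal{P}_{\mathbb{R}}(\mathcal{H})}
\newcommand{\CC}{\mathcal{C}(\mathbb{R}^{d+1})}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\bx}{\bm{x}}
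\newcommand{\by}{\bm{y}}
\newcommand{\eps}{\varepsilon}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\cc}{c}
\DeclareMathOperator{\imag}{Im}
\DeclareMathOperator{\real}{Re}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\spn}{span}

\title{\textbf{Additivity in lattices of real projections:\\ short proofs and a correction}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The three principal theorems of Lechner and Romualdo de Oliveira on localization in the lattice of real projections are revisited. Their Gleason theorem is reduced to a cancellation between subspaces of three copies of a Hilbert space. This argument proves more: in infinite dimensions there is not even a finitely additive probability measure. Their cluster theorem is obtained from the maximum principle and a polar decomposition. Their existence theorem for spacetime localization observables, however, is false as stated. The Brunetti-Guido-Longo map is not additive, and no other map satisfies the axioms for any non-zero positive energy representation. A corrected version is proved, which retains covariance, causality, and approximate additivity of the localization probabilities.
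\end{abstract}

\section{Introduction}

In quantum logic, a position observable is a map from regions to orthogonal projections, and Gleason's Theorem \cite{Gle57} identifies the ways of turning projections into probabilities. By the theorems of Hegerfeldt and Malament \cite{Heg74,Mal96}, such an observable cannot be causal if the energy is positive. Lechner and Romualdo de Oliveira \cite{LO26} have proposed to use instead the lattice $\PR$ of closed \emph{real} subspaces of a complex Hilbert space $\Hil$, with the symplectic complement as involution. Their proposal rests on three theorems.
\begin{enumerate}[(A)]
\item \emph{Existence} \cite[Thm.~4.3]{LO26}: for a positive energy representation of the Poincar\'e group without trivial subrepresentation, the Brunetti-Guido-Longo (BGL) map \cite{BGL02} is a covariant spacetime localization observable.
\item \emph{Gleason theorem} \cite[Thm.~5.3]{LO26}: if $\dim\Hil=\infty$, finitely additive probability measures on $\PR$ vanish on finite-dimensional subspaces. If $\Hil$ is also separable, there is no $\sigma$-additive one.
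\item \emph{Cluster theorem} \cite[Thm.~5.6]{LO26}: given an energy gap $m$, real projections that stay separated for a time $\delta$ satisfy $\|E+F-E\vee F\|\leq e^{-m\delta}$.
\end{enumerate}

In this article, we give simpler proofs of (B) and (C) at full strength. For (A), the headline result of \cite{LO26}, we give no proof, because the statement is false. We refute it, show that changing the map cannot save it, and prove a weaker statement in its place. The definitions are those of \cite{LO26} (version of February 11, 2026) and are recalled in Section~\ref{sec:lattices}. None of the results of that paper is used.

Section~\ref{sec:localization} deals with (A). The BGL map already fails to be additive on the partition of space into rational and irrational points (Proposition~\ref{prop:counter}). More seriously, $\sigma$-additivity, causality and positive energy are incompatible in $\PR$ (Theorem~\ref{thm:nogo}). Our proof restricts an observable to a null plane. It is guided by two known facts: standard subspaces with positive lightlike translations are described by the $U(1)$-current, whose one-particle norm is a Sobolev norm of order $\frac12$ \cite{LW11,MTW21}, and a set of positive measure need not support any non-zero Sobolev function (see \cite{HM15} and its references). The argument itself needs only the spectral theorem. There is no conflict with \cite{BGL02}, or with the additivity properties studied for open or regular regions \cite{Nee25,HSSS25}. What survives of (A) is Theorem~\ref{thm:repair}.

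Section~\ref{sec:probability} contains the proofs of (B) and (C). The proof of (B) in \cite{LO26} splits subspaces into a center and symplectic planes, and then joins any two planes by a chain, with a distinction of cases. We keep its observation that adding a degenerate direction is harmless, but apply it to whole subspaces. In $\CK\oplus\CK\oplus\overline{\CK}$, the diagonal can be exchanged for either of the first two summands, so these have the same measure. This is the familiar cancellation of a form against its negative from Witt's theory. A swindle of Eilenberg type then finishes the proof. The conclusion is stronger than (B), since it covers the finitely additive and non-separable cases left open in \cite{LO26}.

For (C) we use Fredenhagen's continuation to a cut plane \cite{Fre85}, as does \cite{LO26}. His estimate, which is quoted there, is derived here in a few lines by a Phragm\'en-Lindel\"of argument, and the Halmos decomposition is not needed. Appendix~\ref{app:symplectic} gives a short proof of the version of (B) for abstract symplectic spaces. We are not aware of proofs of (B) or (C) other than those in \cite{LO26}.

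\section{Real projections and the causal logic}\label{sec:lattices}

\subsection{Real subspaces}
Let $\Hil\neq\{0\}$ be a complex Hilbert space, with scalar product linear in the second entry, and let $\sigma:=\imag\langle\,\cdot\,,\,\cdot\,\rangle$. The lattice $\PR$ consists of the closed real subspaces, which we identify with their orthogonal projections with respect to $\real\langle\,\cdot\,,\,\cdot\,\rangle$. Meets are intersections and joins are closed real spans. The symplectic complement is
\[
H':=\{\xi\in\Hil:\sigma(\xi,h)=0\ \ \forall h\in H\},
\]
and $H,K$ are \emph{separated} if $H\subset K'$. Orthogonal complex subspaces are separated.

\subsection{Spacetime regions}
Points of Minkowski space $\Rl^{d+1}$, $d\geq1$, are written $x=(x_0,\bx)$. The Lorentz product is $x\cdot y=x_0y_0-\bx\by$, and $V^+$ is the open forward cone. Put $x\sim y$ if $x\neq y$ and $(x-y)^2\leq0$, and let $\CO':=\{x:x\sim y\ \forall y\in\CO\}$. The causal logic $\CC$ \cite{CJ77} consists of the sets with $\CO=\CO''$. Its join is $\bigvee_n\CO_n=(\bigcup_n\CO_n)''$, and $\CO_1,\CO_2$ are \emph{separated} if $\CO_1\subset\CO_2'$. For arbitrary sets $X_n$ one has $\bigvee_nX_n''=(\bigcup_nX_n)''$, and $X_1\subset X_2'$ implies that $X_1''$ and $X_2''$ are separated.

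For $A\subset\Rl^d$, let $\cc(A):=(\{0\}\times A)''$. With $S(x):=\{\bx\}\cup\{\by:\|\by-\bx\|<|x_0|\}$,
\begin{equation}\label{eq:shadow}
\cc(A)=\{x:S(x)\subset A\}.
\end{equation}
Indeed, denote the right side by $D(A)$. By definition of $\sim$, we have $(\{0\}\times A)'=D(A^c)$. Hence $\cc(A)=D(A^c)'\subset(\{0\}\times A^c)'=D(A)$. Conversely, $S(x)\cap S(y)=\emptyset$ implies $x\sim y$, so $D(A)\subset D(A^c)'$.

\begin{definition}[{\cite[Def.~3.1, 3.4, 5.1]{LO26}}]\label{def:main}
\leavevmode
\begin{enumerate}[a)]
\item A \emph{spacetime localization observable} is a map $F:\CC\to\PR$ that is normalized ($F(\emptyset)=0$, $F(\Rl^{d+1})=\Hil$), maps separated regions to separated subspaces, and satisfies $F(\bigvee_n\CO_n)=\bigvee_nF(\CO_n)$ for countably many pairwise separated regions. It is \emph{covariant} under a representation $U$ if $U(g)F(\CO)=F(g\CO)$.
\item A \emph{probability measure} on $\PR$ is a monotone map $\mu:\PR\to[0,1]$ with $\mu(0)=0$, $\mu(\Hil)=1$, and $\mu(\bigvee_nH_n)=\sum_n\mu(H_n)$ for countably many distinct, pairwise separated subspaces. A \emph{finitely additive} one is required to satisfy the last condition only for finite families.
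\end{enumerate}
\end{definition}

A strongly continuous representation $U$ has \emph{positive energy} if the translation group $t\mapsto U(tx)$ has a non-negative generator for every $x\in\overline{V^+}$.

\section{Spacetime localization observables in $\PR$}\label{sec:localization}

\subsection{The BGL map}
A \emph{wedge} is a Poincar\'e transform of $\{x_1\geq|x_0|\}$. Equivalently, it is a set
\begin{equation}\label{eq:wedge}
W=\{x:\ell_1\cdot x\leq a,\ \ell_2\cdot x\geq b\}
\end{equation}
with linearly independent lightlike $\ell_1,\ell_2\in\overline{V^+}$. Reversing both inequalities gives the opposite wedge $W^\op$.

Let $U$ be an (anti-)unitary positive energy representation of the proper Poincar\'e group. Brunetti, Guido and Longo define $H_U(W)\in\PR$ as the fixed point space of $U(j_W)e^{-\pi K_W}$, where $j_W$ is the reflection at the edge of $W$ and $K_W$ generates the boosts of $W$. They prove \cite[Prop.~2.4, Thm.~2.5, Thm.~3.4]{BGL02}
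\begin{equation}\label{eq:BGL}
\begin{gathered}
U(g)H_U(W)=H_U(gW),\qquad H_U(W^\op)=H_U(W)',\\
W_1\subset W_2\ \Rightarrow\ H_U(W_1)\subset H_U(W_2),
\end{gathered}
\end{equation}
and that $H_U(W)\cap H_U(W)'=0$ if $U$ does not contain the trivial representation. (If $U$ also represents space reflections unitarily, covariance under them is immediate from the definition.) The map in statement (A) is
\[
H_U(\CO):=\bigvee_{\substack{C\in\CC\text{ convex}\\ C\subset\CO}}\ \bigwedge_{W\supset C}H_U(W),
\]
where an empty meet is $\Hil$.

\begin{proposition}\label{prop:counter}
If $U$ does not contain the trivial representation, then neither $H_U$ nor $H_U\circ\cc$ is finitely additive.
\end{proposition}
\begin{proof}
Let $A\subset\Rl^d$ have empty interior. Then $\cc(A)=\{0\}\times A$ by \eqref{eq:shadow}. A convex subset $C$ of this set lies in a hyperplane of $\{0\}\times\Rl^d$, and such a hyperplane is the edge $W\cap W^\op$ of a wedge. So $C$ contributes at most $H_U(W)\cap H_U(W)'=0$, and $H_U(\cc(A))=0$. This applies to both $\mathbb{Q}^d$ and its complement. But $\cc(\mathbb{Q}^d)$ and $\cc(\Rl^d\setminus\mathbb{Q}^d)$ are separated with join $\Rl^{d+1}$, and $H_U(\Rl^{d+1})=\Hil$.
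\end{proof}

The step that fails in \cite{LO26} is the assertion that a convex subset of $\bigvee_n\CO_n$ lies in one of the $\CO_n$. The join can be much larger than the union.

\subsection{Non-existence}
One might hope to cure the problem by redefining the map on irregular regions. The next theorem shows that this is impossible.

\begin{theorem}\label{thm:nogo}
Let $U$ be a positive energy representation of the translation group $\Rl^{d+1}$ on $\Hil\neq\{0\}$. Then there is no $U$-covariant spacetime localization observable $F:\CC\to\PR$.
\end{theorem}
\begin{proof}
Suppose that $F$ exists.

\smallskip\noindent\textbf{Step 1: Restriction to a null plane.}
Let $\ell:=(1,1,0,\ldots,0)$ and $N:=\{x:x_0=x_1\}$. Any two distinct points of $N$ are $\sim$-related. If $x\notin N$, then $x\cdot\ell\neq0$, so $(x-s\ell)^2=x^2-2s\,x\cdot\ell>0$ for a suitable $s$. Hence $N'=\emptyset$ and $N''=\Rl^{d+1}$. For Borel sets $A\subset\Rl$, put
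\[
H(A):=F(\{x\in N:x_0\in A\}''),\qquad V(t):=U(t\ell)=e^{itP},\quad P\geq0 .
\]
Then $H(\Rl)=\Hil$ and $V(t)H(A)=H(A+t)$, and disjoint sets have separated subspaces. Moreover, $H$ maps countable disjoint unions to joins. It is therefore monotone and maps all countable unions to joins.

By an \emph{interval} we mean a bounded set $[a,b)$. A vector is \emph{local} if it lies in $H(I)$ for some interval $I$. The local vectors form a dense real subspace of $\Hil$.

\smallskip\noindent\textbf{Step 2: A local scalar product.}
For intervals $I,J$ and $\xi\in H(I)$, $\eta\in H(J)$, the bounded function $\gamma(t):=\sigma(\xi,V(t)\eta)$ vanishes unless $J+t$ meets $I$. For $\eps>0$,
\begin{equation}\label{eq:laplace}
\imag\langle\xi,(\eps-iP)^{-1}\eta\rangle=\int_0^\infty e^{-\eps t}\gamma(t)\,dt .
\end{equation}
We let $\eps\to0$ three times. First, multiplying by $\eps$ gives $\sigma(\xi,P_0\eta)=0$, where $P_0$ projects onto $\ker P$. By density $P_0=0$, so the injective operator $T:=P^{-1/2}$ is defined.

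Second, for $I=J$ and $\xi=\eta$, \eqref{eq:laplace} gives $\langle\xi,P(\eps^2+P^2)^{-1}\xi\rangle\leq|I|\,\|\xi\|^2$. By monotone convergence, $T$ is defined and bounded on $H(I)$.

Third, $P(\eps-iP)^{-1}\to i$ strongly, so $\real\langle T\xi,T\eta\rangle=\int_0^\infty\gamma(t)\,dt$. This vanishes if $J$ lies to the right of $I$. Thus $TH(I)$ and $TH(J)$ are real orthogonal for disjoint intervals.

Let $e(A)$ be the real projection onto the closure of $\bigcup_nTH(A\cap[-n,n))$. Since $T$ is bounded on each $H([-n,n))$ and commutes with $V$,
\[
e\Big(\bigcup_kA_k\Big)=\bigvee_ke(A_k),\qquad e(A+t)=V(t)e(A)V(-t).
\]
Consequently $e(A)e(B)=0$ if $A$ and $B$ are disjoint and each is a countable union of intervals.

\smallskip\noindent\textbf{Step 3: Periodic sets.}
Let $B_n:=n^{-2}\mathbb{Z}+[0,n^{-3})$. We claim that for local $\xi$ and $\zeta:=T\xi$,
\begin{equation}\label{eq:equi}
\Big|\,\|e(B_n)\zeta\|-\frac{\|\zeta\|}{\sqrt n}\,\Big|\leq\frac{\sqrt2\,\|\xi\|}{n}.
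\end{equation}
The sets $B_n+rn^{-3}$, $0\leq r<n$, partition $\Rl$, and $e(\Rl)\zeta=\zeta$. So the $n$ numbers
\[
a_r:=\|e(B_n+rn^{-3})\zeta\|=\|e(B_n)V(-rn^{-3})\zeta\|
\]
have root mean square $\|\zeta\|/\sqrt n$. From $|e^{is}-1|^2\leq2|s|$ we get $\|(V(t)-1)T\xi\|^2\leq2|t|\,\|\xi\|^2$. Hence every $a_r$ is within $\sqrt2\,\|\xi\|/n$ of $a_0$, and so is their root mean square. This is \eqref{eq:equi}.

\smallskip\noindent\textbf{Step 4: The contradiction.}
Let $O_j:=\bigcup_{k\geq j}B_{4^k}$, and let $\xi\in H(I\setminus O_j)$ for an interval $I$. The complement of $B_n$ is a union of intervals, so $e(B_n)T\xi=0$ for all $n=4^k$, $k\geq j$. Then \eqref{eq:equi} gives $\|T\xi\|\leq\sqrt{2/n}\,\|\xi\|$ for these $n$, whence $T\xi=0$. Thus $e(\Rl\setminus O_j)=0$ and $e(O_j)=e(\Rl)$.

Now $O_j$ is the disjoint union of the sets $B_{4^k}\setminus\bigcup_{j\leq l<k}B_{4^l}$, $k\geq j$, each of which is a countable union of intervals. For every local $\xi$ and $\zeta=T\xi$, we obtain from \eqref{eq:equi}
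\[
\|\zeta\|^2=\|e(O_j)\zeta\|^2\leq\sum_{k\geq j}\|e(B_{4^k})\zeta\|^2\leq\sum_{k\geq j}\big(2^{-k}\|\zeta\|+\sqrt2\,4^{-k}\|\xi\|\big)^2 .
\]
The right side tends to $0$ as $j\to\infty$. So every local vector is zero, contradicting $\Hil\neq\{0\}$.
\end{proof}

We do not decide whether finitely additive spacetime observables exist, or whether causal observables exist on the Borel sets of $\Rl^d$ alone. The extension from space to spacetime in \cite[Prop.~3.8]{LO26} cannot be used for the second question, since its proof of additivity has the same gap as that of (A).

\subsection{A corrected existence theorem}
Besides weakening additivity, one has to adjust the map slightly. For $d\geq2$, the line $L=\Rl\ell$ has $L'=N\setminus L$ and $L''=L$, and it lies in no wedge. So $H_U$ assigns $\Hil$ to $L$ and to every parallel line in $N$, although these lines are separated. We avoid this by using open sets:
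\[
G_U(\CO):=\bigvee_{\substack{C\text{ open, convex}\\ \emptyset\neq C\subset\CO}}\ \bigwedge_{W\supset C}H_U(W).
\]
As wedges are closed, $G_U$ agrees with $H_U$ on convex regions with interior points, such as double cones and wedges.

\begin{theorem}\label{thm:repair}
Let $U$ be an (anti-)unitary positive energy representation of the (proper) Poincar\'e group.
\begin{enumerate}[a)]
\item $G_U:\CC\to\PR$ is normalized, monotone and $U$-covariant, and it preserves separation.
\item If $A,B\subset\Rl^d$ have positive distance, then $G_U(\cc(A\cup B))=G_U(\cc(A))\vee G_U(\cc(B))$.
\end{enumerate}
\end{theorem}
\begin{proof}
a) Normalization and monotonicity hold by definition, and covariance follows from \eqref{eq:BGL}. For separation, it suffices by \eqref{eq:BGL} to show that non-empty open convex sets with $C_1\subset C_2'$ satisfy $C_1\subset W$, $C_2\subset W^\op$ for some wedge $W$. This is the wedge separation of Thomas and Wichmann \cite{TW97}, and we include a proof.

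The open convex set $D:=C_1-C_2$ meets neither $V^+$ nor $-V^+$. By Hahn-Banach and the self-duality of $\overline{V^+}$, there are $k_1,k_2\in\overline{V^+}$ with $k_1\cdot z<0<k_2\cdot z$ for all $z\in D$. Put $\ell_1:=k_1-\alpha k_2$ and $\ell_2:=k_2-\beta k_1$, with $\alpha,\beta\geq0$ maximal such that $\ell_1,\ell_2\in\overline{V^+}$. These vectors still satisfy $\ell_1\cdot z<0<\ell_2\cdot z$ on $D$, so they are linearly independent, and they are lightlike by maximality. Now take \eqref{eq:wedge} with $a=\sup_{x\in C_1}\ell_1\cdot x$ and $b=\inf_{x\in C_1}\ell_2\cdot x$.

b) Let $C\subset\cc(A\cup B)$ be convex. The set $\bigcup_{x\in C}S(x)$ is connected and lies in $A\cup B$, hence in $A$ or in $B$. By \eqref{eq:shadow}, $C$ lies in $\cc(A)$ or in $\cc(B)$. This gives one inclusion, and monotonicity gives the other.
\end{proof}

\section{Probability measures and clustering}\label{sec:probability}

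\subsection{The Gleason theorem}
Call a function $\mu:\PR\to\Rl$ \emph{additive} if $\mu(H\vee K)=\mu(H)+\mu(K)$ for all distinct separated $H,K$. Neither positivity nor monotonicity will be needed.

\begin{lemma}\label{lem:exchange}
Let $\mu$ be additive, and let $\CK_1,\CK_2,\CK_3$ be mutually orthogonal closed complex subspaces of the same non-zero Hilbert dimension. Then $\mu(\CK_1)=\mu(\CK_2)$.
\end{lemma}
\begin{proof}
Choose a unitary $u:\CK_1\to\CK_2$ and an antiunitary $j:\CK_1\to\CK_3$. With $x$ running through $\CK_1$, define the closed real subspaces
\[
M:=\{x+ux+jx\},\qquad Z_1:=\{ux+jx\},\qquad Z_2:=\{x+jx\}.
\]
Since $u$ preserves $\sigma$ and $j$ reverses its sign, $Z_1$ and $Z_2$ are separated from $M$. Also $Z_k$ is separated from $\CK_k$, and $\CK_k+Z_k=M+Z_k$ for $k=1,2$. Hence
\[
\mu(\CK_k)+\mu(Z_k)=\mu(\CK_k\vee Z_k)=\mu(M\vee Z_k)=\mu(M)+\mu(Z_k),
\]
and $\mu(\CK_1)=\mu(M)=\mu(\CK_2)$.
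\end{proof}

\begin{theorem}\label{thm:gleason}
If $\dim\Hil=\infty$, every additive function on $\PR$ satisfies $\mu(\Hil)=0$. In particular, there is no finitely additive probability measure on $\PR$.
\end{theorem}
\begin{proof}
Write $\Hil=\CK_1\oplus\CK_2\oplus\CK_3\oplus\CK_4$ with orthogonal complex summands of dimension $\dim\Hil$. The lemma, applied to $(\CK_1,\CK_2,\CK_3)$ and to $(\CK_1,\CK_2\oplus\CK_4,\CK_3)$, gives
\[
\mu(\CK_2)=\mu(\CK_1)=\mu(\CK_2)+\mu(\CK_4).
\]
So $\mu(\CK_4)=0$. By symmetry all four summands have measure zero, and so has $\Hil$.
\end{proof}

Both parts of (B) follow. The first part turns out to be a statement about an empty class of measures, and the second holds without separability.

\subsection{The cluster theorem}
Although exact additivity is impossible, a spectral gap restores it up to an exponentially small error.

\begin{theorem}\label{thm:cluster}
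Let $E,F$ be the real projections onto $H,K\in\PR$, and let $Q$ be selfadjoint with $Q\geq m>0$. Suppose that $H$ and $e^{itQ}K$ are separated for $|t|\leq\delta$, where $\delta>0$. Then
\[
\|EF\|\leq e^{-m\delta},\qquad E\wedge F=0,\qquad\|E+F-E\vee F\|\leq e^{-m\delta}.
\]
\end{theorem}
\begin{proof}
For unit vectors $\xi\in H$, $\eta\in K$, the function $f(z):=\langle\xi,e^{izQ}\eta\rangle$ is continuous for $\imag z\geq0$, analytic for $\imag z>0$, and real on $(-\delta,\delta)$. By Schwarz reflection it extends analytically to $\Cl\setminus\{t\in\Rl:|t|\geq\delta\}$, with $|f(z)|\leq e^{-m|\imag z|}$. So
\[
g(w):=f(\delta\sin w)\,e^{m\delta\cos w}
\]
is analytic in the strip $w=u+iv$, $|u|<\frac\pi2$, and
\[
|g(w)|\leq\exp\big(m\delta\cos u\,(\cosh v-|\sinh v|)\big)=\exp\big(m\delta\,e^{-|v|}\cos u\big).
\]
This bound tends uniformly to $1$ as $|u|\to\frac\pi2$ or $|v|\to\infty$. The maximum principle on rectangles gives $|g(0)|\leq1$, that is, $|\langle\xi,\eta\rangle|\leq e^{-m\delta}$. Hence $\|EF\|\leq e^{-m\delta}$.

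Now consider the map of real Hilbert spaces $R:H\oplus K\to\Hil$, $R(\xi,\eta):=\xi+\eta$. It satisfies $RR^*=E+F$ and $(R^*R-1)(\xi,\eta)=(E\eta,F\xi)$, so $\|R^*R-1\|\leq e^{-m\delta}<1$. Thus $R$ is injective, which means $E\wedge F=0$. In the polar decomposition $R=Y|R|$, the operator $Y$ is an isometry onto $H\vee K$. Therefore $E+F-E\vee F=Y(R^*R-1)Y^*$, which has norm at most $e^{-m\delta}$.
\end{proof}

The approximate Born rule of \cite[Cor.~5.7]{LO26} can now be established for $G_U$ without appeal to (A).

\begin{corollary}
Let $U$ be as in Theorem~\ref{thm:repair}, with Hamiltonian $Q\geq m>0$. Let $E(A)$ be the real projection onto $G_U(\cc(A))$, and put $\mu_\psi(A):=\|E(A)\psi\|^2$ for a unit vector $\psi$. Then $\mu_\psi$ is normalized and monotone, and for sets $A,B\subset\Rl^d$ at distance $\delta>0$,
\[
|\mu_\psi(A\cup B)-\mu_\psi(A)-\mu_\psi(B)|\leq e^{-m\delta}.
\]
\end{corollary}
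\begin{proof}
The first two properties follow from Theorem~\ref{thm:repair}~a). For $x\in\cc(A)$ and $y\in\cc(B)$, \eqref{eq:shadow} gives $\|\bx-\by\|\geq|x_0|+|y_0|+\delta$. So $\cc(A)$ is separated from $\cc(B)+(t,\bm0)$ for $|t|\leq\delta$. By Theorem~\ref{thm:repair}, the projections $E(A),E(B)$ satisfy the hypothesis of Theorem~\ref{thm:cluster}, and their join is $E(A\cup B)$. It remains to note that $\mu_\psi(A)=\real\langle\psi,E(A)\psi\rangle$.
\end{proof}

\appendix
\section{Measures on symplectic spaces}\label{app:symplectic}

In \cite{LO26}, statement (B) is deduced from a result on an arbitrary real symplectic space $(V,\sigma)$, $V\neq\{0\}$. We do not need that result, but cancellation shortens its proof as well.

Here measures are defined on all subspaces of $V$, with $H\vee K=H+K$. As in \cite[Lemma~B.1]{LO26}, additivity is also applied to a subspace separated from itself, so that every line $L$ has $\mu(L)=2\mu(L)=0$. (This convention matters only if $\dim V=2$. Otherwise $L$ lies in an isotropic plane $Z$, and $\mu(Z)=\mu(Z)+\mu(L)$.) Let $\rank_\sigma H$ be the rank of $\sigma|_{H\times H}$, and call a plane \emph{symplectic} if it has rank two.

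\begin{theorem}[{\cite[Thm.~B.3]{LO26}}]
If $\dim V=\infty$, every finitely additive probability measure vanishes on the finite-dimensional subspaces. If $\dim V<\infty$, then $\mu(H)=\rank_\sigma H/\dim V$ is a probability measure, and it is the only finitely additive one.
\end{theorem}
\begin{proof}
Let $\mu$ be a finitely additive probability measure. If two symplectic planes $P_1,P_2$ meet in a line, then $P_1+P_2$ has odd dimension and so contains a line $Z$ separated from all of it. This line lies in neither plane. Hence $P_1+Z=P_2+Z$, and cancelling $\mu(Z)$ gives $\mu(P_1)=\mu(P_2)$.

For arbitrary symplectic planes, pick non-zero $e_k\in P_k$. As $V$ is not a union of two hyperplanes, some $f$ has $\sigma(e_1,f)\neq0\neq\sigma(e_2,f)$. Neighbours in the chain $P_1$, $\spn\{e_1,f\}$, $\spn\{e_2,f\}$, $P_2$ share a line. So all symplectic planes have the same measure $2c$.

By the normal form of alternating forms, a finite-dimensional $H$ is a sum of pairwise separated lines and $\frac12\rank_\sigma H$ symplectic planes. Thus $\mu(H)=c\rank_\sigma H$. If $\dim V=\infty$, the rank is unbounded and $c=0$. Otherwise $\mu(V)=1$ gives $c=1/\dim V$.

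Conversely, let $\dim V<\infty$. The rank is monotone. It is additive for separated $H,K$, because $\sigma$ pulls back under the surjection $H\oplus K\to H+K$ to the direct sum of its two restrictions. In a countable separated family, finitely many members already span the join. Every other member is contained in their sum and separated from it, so has rank zero. This gives $\sigma$-additivity.
\end{proof}

{\footnotesize
\begin{thebibliography}{HSSS25}
\bibitem[BGL02]{BGL02} R. Brunetti, D. Guido and R. Longo. Modular localization and Wigner particles. \emph{Rev. Math. Phys.} 14 (2002), 759--785. arXiv:math-ph/0203021.
\bibitem[CJ77]{CJ77} W. Ceg{\l}a and A. Z. Jadczyk. Causal logic of Minkowski space. \emph{Commun. Math. Phys.} 57 (1977), 213--217.
\bibitem[Fre85]{Fre85} K. Fredenhagen. A remark on the cluster theorem. \emph{Commun. Math. Phys.} 97 (1985), 461--463.
\bibitem[Gle57]{Gle57} A. M. Gleason. Measures on the closed subspaces of a Hilbert space. \emph{J. Math. Mech.} 6 (1957), 885--893.
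\bibitem[Heg74]{Heg74} G. C. Hegerfeldt. Remark on causality and particle localization. \emph{Phys. Rev. D} 10 (1974), 3320--3321.
\bibitem[HM15]{HM15} D. P. Hewett and A. Moiola. On the maximal Sobolev regularity of distributions supported by subsets of Euclidean space. arXiv:1507.02698.
\bibitem[HSSS25]{HSSS25} D. Harlow, S.-H. Shao, J. Sorce and M. Srivastava. Disjoint additivity and local quantum physics. arXiv:2509.03589.
\bibitem[LO26]{LO26} G. Lechner and I. Romualdo de Oliveira. Causal quantum-mechanical localization observables in lattices of real projections. arXiv:2602.11392.
\bibitem[LW11]{LW11} R. Longo and E. Witten. An algebraic construction of boundary quantum field theory. \emph{Commun. Math. Phys.} 303 (2011), 213--232.
\bibitem[Mal96]{Mal96} D. Malament. In defense of dogma: Why there cannot be a relativistic quantum mechanics of (localizable) particles. In \emph{Perspectives on Quantum Reality}, Kluwer (1996), 1--10.
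\bibitem[MTW21]{MTW21} V. Morinelli, Y. Tanimoto and B. Wegener. Modular operator for null plane algebras in free fields. arXiv:2107.00039.
\bibitem[Nee25]{Nee25} K.-H. Neeb. Nets of real subspaces on homogeneous spaces and Algebraic Quantum Field Theory. arXiv:2511.09360, Sect.~6.1.
\bibitem[TW97]{TW97} L. J. Thomas and E. H. Wichmann. On the causal structure of Minkowski spacetime. \emph{J. Math. Phys.} 38 (1997), 5044--5086.
\end{thebibliography}
}
\end{document}
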